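\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\RP}{{\mathbb {RP}}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\sm}{\setminus}
\newcommand{\BM}{\overline{H}}
\newcommand{\Or}{\mathrm{Or}}

\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Spaces of non-resultant polynomial systems]{Integer cohomology and
homotopy types of spaces of non-resultant polynomial systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the integer cohomology groups and the homotopy type of the space of
systems of $k$ quadratic forms in $\R^3$ without non-trivial common zeros, for
every $k$. For forms of any degree in any number of variables, we split the
cohomology of the analogous space, for large $k$, into summands which depend
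on $k$ only through its parity and a shift of dimensions. We also prove that
these spaces retract by deformation to spaces of polynomial maps of spheres,
for all $k$, exactly in the cases of Hilbert's theorem on sums of squares.
\end{abstract}

\maketitle

\section{Introduction}

A system of real homogeneous polynomials is {\em non-resultant} if the origin
is its only real zero. Fix $n\ge 2$ and $d\ge 1$. Let $W$ be the space of forms
of degree $d$ in $\R^n$, let $N=\dim W$, and let $X_k=W^k\sm\Sigma$ be the set
of non-resultant systems $f=(f_1,\dots,f_k)\in W^k$.

V.~A.~Vassiliev calculated the integer cohomology of $X_k$ for $n=2$ in
\cite{V2}, and its rational cohomology for $(n,d)=(3,2)$ in \cite{V3}. For
general $n,d$ and $k>n$, the rational cohomology is known in the stable
dimensions $i<(k-n)(d+1)$, see \cite{Vst}. A more direct proof of the result of
\cite{V3} is asked for at the end of that paper. Its companion \cite{Vord},
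which treats the underlying order complex, raises the problems of integer
coefficients and of higher degrees and dimensions. Our first theorem completes
the calculation of \cite{V3}.

\begin{theorem}\label{main}
Let $(n,d)=(3,2)$. If $k\ge5$, then
$$H^i(X_k,\Z)\simeq\bigoplus_{r=0}^6 G_r^{\,i-s_r},$$
where the shifts $s_r$ and the groups $G_r^j$ are given by the following table,
and $G_r^j=0$ for $j\notin[0,4]$.
$$
\begin{array}{c|c|c|ccccc}
r&s_r&k&j=0&j=1&j=2&j=3&j=4\\ \hline
0&0&\mbox{\rm any}&\Z&0&0&0&0\\ \hline
1&k-3&\mbox{\rm any}&0&\Z_2&\Z&0&0\\ \hline
2&2k-6&\mbox{\rm even}&0&\Z_2&\Z_4&\Z_2&0\\
 & &\mbox{\rm odd}&0&\Z_2&\Z_2&\Z_2&0\\ \hline
3&3k-9&\mbox{\rm even}&\Z&0&\Z_2&\Z_2&\Z_4\\
 & &\mbox{\rm odd}&0&\Z_2&\Z&\Z_2&\Z_2\\ \hline
4&4k-12&\mbox{\rm even}&0&\Z_2&\Z&\Z_2&\Z_2\\
 & &\mbox{\rm odd}&\Z&0&\Z_2&\Z_2&\Z_4\\ \hline
5&5k-14&\mbox{\rm even}&\Z&0&\Z_2&0&\Z_2\\
 & &\mbox{\rm odd}&0&\Z_2&0&\Z_2&\Z\\ \hline
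6&6k-15&\mbox{\rm any}&\Z&0&0&0&0
\end{array}
$$
The spaces $X_1,X_2,X_3,X_4$ are homotopy equivalent, respectively, to
$$S^0,\qquad S^1,\qquad S^2\sqcup(S^2\times\RP^3),\qquad
S^3\times\frac{\RP^3\times\RP^3}{\RP^3\times\{\mathrm{point}\}}.$$
\end{theorem}

\begin{example}\rm
For $k\ge 5$ the six summands $\Z$ give the Poincar\'e polynomials of
\cite{V3}. The torsion subgroup of $H^*(X_k,\Z)$ is $\Z_2^{10}\oplus\Z_4^2$ for
even $k$ and $\Z_2^{11}\oplus\Z_4$ for odd $k$. The groups $H^i(X_4,\Z)$,
$i=0,\dots,9$, are
$$\Z,\ \ 0,\ \ \Z_2,\ \ \Z^2\oplus\Z_2,\ \ \Z_2,\ \ \Z_2^3,\ \
\Z^2\oplus\Z_2,\ \ \Z_2,\ \ \Z_2^2,\ \ \Z.$$
They have no elements of order $4$, so the table does not extend to $k=4$.
\end{example}

Theorem \ref{main} comes from two results about arbitrary $n$ and $d$. Put
$q=x_1^2+\dots+x_n^2$ and $|f|^2=f_1^2+\dots+f_k^2$. The compact subset
$$Q_k=\{f\in W^k:\ |f|^2=q^d\}\subset X_k$$
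consists of the systems that map $S^{n-1}$ to $S^{k-1}$. By Hilbert's theorem
\cite{H}, all non-negative forms of degree $2d$ in $\R^n$ are sums of squares if
and only if
\begin{equation}\label{hilb}
n=2,\qquad\mbox{or}\qquad d=1,\qquad\mbox{or}\qquad (n,d)=(3,2).
\end{equation}

\begin{theorem}\label{retr}
In the cases {\rm(\ref{hilb})}, $Q_k$ is a deformation retract of $X_k$ for
every $k$. In all other cases, for every $k\ge N$, the homomorphism
$H_*(Q_k,\Z)\to H_*(X_k,\Z)$ is not even injective.
\end{theorem}

For $(n,d)=(3,2)$ the elements of $Q_k$ are listed in Lemma \ref{normal} below,
so we obtain an explicit compact model of $X_k$ for all $k$.

Let $V$ be the space of forms of degree $2d$ in $\R^n$, and let $\delta_x\in
V^*$ be the evaluation at $x\in\R^n$. The {\em moment cone} $M\subset V^*$
consists of all finite sums of the functionals $\delta_x$. Denote by $M_r$ the
set of $\mu\in M$ for which the bilinear form $\mu(gh)$ on $W$ has rank $r$. The
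kernels of these forms make up a vector bundle over $M_r$; let $\Theta$ be its
orientation local system, with fiber $\Z$. We write $\BM_*$ for Borel--Moore
homology.

\begin{theorem}\label{split}
Let $n$ and $d$ be arbitrary. If $k\ge N$, or if $d$ is even and $k=N-1$, then
$$H^i(X_k,\Z)\simeq\bigoplus_{r=0}^N\BM_{rk-i}(M_r,\Theta^{\otimes k}).$$
In particular, for these $k$ the group $H^*(X_k,\Z)$, taken without its grading,
depends only on $n$, $d$ and the parity of $k$.
\end{theorem}

\section{First reductions}

In this section $n$ and $d$ are arbitrary. Borel--Moore homology is applied only
to locally compact semialgebraic sets, and coefficients are in $\Z$ unless
indicated.

\subsection{A resolution by the moment cone}

As in \cite{V3}, we resolve $\Sigma$ by a union of vector bundles. The
difference is that the order complex of zero sets is replaced by the cone $M$.
This is a closed convex cone, and $\{\mu\in M:\mu(q^d)=1\}$ is a compact base of
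it.

Let $\langle g,h\rangle$ be the mean value of $gh$ on $S^{n-1}$. For $\mu\in
V^*$ define the symmetric operator $A_\mu$ on $W$ by $\langle A_\mu
g,h\rangle=\mu(gh)$. Denote its kernel by $K(\mu)$ and its image by
$L(\mu)=K(\mu)^\perp$. If $\mu=\sum\delta_{x_j}$, then $K(\mu)$ consists of the
forms vanishing at all $x_j$. Put
$$\sigma=\{(\mu,f)\in M\times W^k:\ f_1,\dots,f_k\in K(\mu)\},$$
and let $\sigma_r\subset\sigma$ be the closed subset where $\operatorname{rank}
A_\mu\le r$. Then $\sigma_r\sm\sigma_{r-1}$ is a vector bundle of rank $(N-r)k$
over $M_r$, and by the Thom isomorphism
\begin{equation}\label{thom}
\BM_{Nk-i}(\sigma_r\sm\sigma_{r-1})\simeq\BM_{rk-i}(M_r,\Theta^{\otimes k}).
\end{equation}

\begin{lemma}\label{dual}
For any $k$, $H^i(X_k)\simeq\BM_{Nk-i}(\sigma)$.
\end{lemma}

{\it Proof.} The part of $\sigma$ over $X_k$ is open in $\sigma$ and equals
$\{0\}\times X_k$. By Poincar\'e duality and the exact sequence of a closed
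subset, it suffices to show that the part $\sigma'$ over $\Sigma$ has trivial
Borel--Moore homology. Let $\tau\subset\sigma'$ be given by $\mu(q^d)=1$. The
map
$$\tau\times[0,\infty)\to\sigma',\qquad(\mu,f,s)\mapsto(s\mu,f),$$
is proper, and its fibers are non-empty and convex. By the Vietoris--Begle
theorem, $\BM_*(\sigma')\simeq\BM_*(\tau\times[0,\infty))=0$. \hfill$\Box$

\subsection{Splitting of the filtration}

Let $k$ be as in Theorem \ref{split}. If $k\ge N$, fix forms $e_1,\dots,e_k$
spanning $W$. If $d$ is even and $k=N-1$, let $e_1,\dots,e_k$ be a basis of the
hyperplane orthogonal to $q^{d/2}$.

\begin{lemma}\label{limit}
Suppose that a sequence $\mu_j\in M_r$ tends to a point $\mu$ of rank less than
$r$, and that $L(\mu_j)$ tends to $L$ in the Grassmannian. Then there are $v\in
L\cap K(\mu)$ and $i$ such that $\langle e_i,v\rangle\ne0$.
\end{lemma}

{\it Proof.} We have $L(\mu)\subset L$, and $L\cap K(\mu)$ is the orthogonal
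complement of $L(\mu)$ in $L$. It is non-zero, which settles the case $k\ge N$.
In the other case the assertion can fail only if $L\cap K(\mu)=\R q^{d/2}$. Then
$\mu(q^d)=0$, hence $\mu=0$, $L=\R q^{d/2}$ and $r=1$. The forms of the
hyperplane $K(\mu_j)$ have a common zero on $S^{n-1}$, so the same holds for the
limit hyperplane $L^\perp$. This is impossible, because $L^\perp$ is non-zero
and $O(n)$-invariant. \hfill$\Box$

\begin{proposition}\label{sect}
The restriction $\rho:\BM_*(\sigma_r)\to\BM_*(\sigma_r\sm\sigma_{r-1})$ has a
right inverse.
\end{proposition}

{\it Proof.} Write $P_L$ for the orthogonal projection to a subspace $L\subset
W$, and consider the set
$$E=\{(\mu,f,t)\in M_r\times W^k\times[0,1):\ A_\mu f_i=tP_{L(\mu)}e_i\ \mbox{
for all } i\}.$$
Subtracting $t(A_\mu|_{L(\mu)})^{-1}P_{L(\mu)}e_i$ from $f_i$, we identify $E$
with the product $(\sigma_r\sm\sigma_{r-1})\times[0,1)$.

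The union $E'=E\cup(\sigma_{r-1}\times\{0\})$ is closed in $M\times
W^k\times[0,1)$. Indeed, let a sequence in $E$ tend to a point $(\mu,f,t)$ of
this product. If $\mu\in M_r$, then this point lies in $E$. Otherwise we pass to
a subsequence as in Lemma \ref{limit} and get $A_\mu f_i=tP_Le_i$ for all $i$.
The scalar product with the vector $v$ of that lemma gives $t\langle
e_i,v\rangle=0$ for all $i$. Hence $t=0$ and $(\mu,f)\in\sigma_{r-1}$.

Thus $E'$ is locally compact. It contains the closed subset
$\sigma_r\times\{0\}$, which defines the boundary homomorphism
$$\partial:\BM_{*+1}\bigl((\sigma_r\sm\sigma_{r-1})\times(0,1)\bigr)\to
\BM_*(\sigma_r).$$
Since $E$ is open in $E'$, the composition $\rho\partial$ is the corresponding
boundary homomorphism of the product $E$. The latter is an isomorphism.
\hfill$\Box$
\medskip

So the exact sequence of every pair $(\sigma_r,\sigma_{r-1})$ breaks into split
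short exact sequences. Together with Lemma \ref{dual} and (\ref{thom}), this
proves Theorem \ref{split}. \hfill$\Box$

\begin{remark}\rm
For $d=1$ the space $X_k$ is homotopy equivalent to a Stiefel manifold, and
$M_r$ is a bundle of open cones over the Grassmannian of $r$-planes in $\R^n$.
Theorem \ref{split} then becomes the cohomological form of H.~Miller's splitting
\cite{Mi}, which served as its model.
\end{remark}

\section{Preliminary facts on quotients of $SO(3)$}

Let $D_m\subset SO(3)$ be the dihedral group of order $2m$, and $S_4\subset
SO(3)$ the rotation group of a cube. The quotients of $SO(3)$ by these groups
are closed orientable $3$-manifolds, with fundamental groups
$$\langle a,b\mid a^m=b^2,\ aba=b\rangle\quad\mbox{and}\quad
\langle a,b\mid bab=a^2,\ aba=b^3\rangle$$
respectively. In the first group $a$ covers the rotation by $2\pi/m$. For a
homomorphism $\chi:\pi_1\to\{\pm1\}$ we denote by $\Z^\chi$ the corresponding
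local system. The second group has just one non-trivial $\chi$, given by
$\chi(a)=1$, $\chi(b)=-1$; it is the sign character of $S_4$.

\begin{lemma}\label{forms}
If $\chi$ is non-trivial, then the groups $H^j(SO(3)/\Gamma,\Z^\chi)$,
$j=0,1,2,3$, are $0,\Z_2,G,\Z_2$, where

$G=\Z_m$ if $\Gamma=D_m$ and $\chi(a)=1$;

$G=\Z_2$ if $\Gamma=D_4$ and $\chi(a)=-1$;

$G=\Z_3$ if $\Gamma=S_4$.
\end{lemma}

{\it Proof.} Clearly $H^0=0$ and $H^3\simeq H_0=\Z_2$. A crossed homomorphism
$\pi_1\to\Z^\chi$ vanishes on the finite group $\ker\chi$. Hence $H^1=\Z_2$,
with generator $(1-\chi)/2$.

The group $H^2\simeq H_1$ is read off the presentations by Fox calculus. Let
$\alpha,\beta$ be the $1$-cells corresponding to $a,b$. In the first and third
cases the cycles are the multiples of $\alpha$, and the only non-trivial
relation is $m\alpha=0$, respectively $3\alpha=0$. In the second case we can
assume that $\chi(b)=1$, replacing $b$ by $ab$ if necessary. Then the cycles are
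the multiples of $\beta$, and both relations give $2\beta=0$. \hfill$\Box$
\medskip

Let $O(2)\subset SO(3)$ be the stabilizer of the line spanned by a main diagonal
of the cube, so that $S_4\cap O(2)=D_3$. Denote by $Y$ the double mapping
cylinder of the projections
$$C=SO(3)/S_4\ \longleftarrow\ T=SO(3)/D_3\ \longrightarrow\ SO(3)/O(2)=\RP^2.$$

\begin{lemma}\label{Y}
The groups $H^j(Y,\Z)$, $j=0,\dots,4$, are $\Z,0,\Z_2,\Z_2,\Z_4$. If a character
$\chi:\pi_1(Y)\to\{\pm1\}$ is non-trivial on $C$, then the groups
$H^j(Y,\Z^\chi)$ are $0,\Z_2,\Z,\Z_2,\Z_2$.
\end{lemma}

{\it Proof.} We find the maps $\lambda_j:H^j(C)\oplus H^j(\RP^2)\to H^j(T)$ of
the Mayer--Vietoris sequence. The projection $T\to C$ is a $4$-fold covering.
The non-trivial characters of $\pi_1(C)$ and $\pi_1(\RP^2)$ both induce the sign
character of $D_3$.

With constant coefficients, all three spaces have $H^1=0$ and
$H^2=\mathrm{Hom}(\pi_1,\Q/\Z)$. So $\lambda_2$ is a map
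$\Z_2\oplus\Z_2\to\Z_4$ with kernel and cokernel $\Z_2$, and
$\lambda_3:\Z\to\Z$ is multiplication by $4$. This gives the first list.

Now take coefficients in $\Z^\chi$. This system is non-trivial on all three
spaces. The map $\lambda_1:\Z_2\oplus\Z_2\to\Z_2$ is onto, by the description of
the generator of $H^1$. The map $\lambda_2:\Z_3\oplus\Z\to\Z_3$ is injective on
the first summand by transfer, since $4$ is prime to $3$. Hence it is onto, with
kernel $\Z$. Finally, $\lambda_3:\Z_2\to\Z_2$ is multiplication by $4$, that is,
zero. This gives the second list. \hfill$\Box$

\section{Calculation of the summands}\label{calc}

In this section $(n,d)=(3,2)$, so that $N=6$ and $\dim V=15$, and Theorem
\ref{split} applies to all $k\ge5$. The cone $M$ is dual to the cone of
non-negative quartics. Therefore by Hilbert's theorem
\begin{equation}\label{psd}
M=\{\mu\in V^*:\ A_\mu\ge0\}.
\end{equation}
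We shall see that $M_0,\dots,M_6$ are manifolds of dimensions
$0,3,6,9,12,14,15$. Thus $s_r=rk-\dim M_r$. By Poincar\'e duality the $r$-th
summand in Theorem \ref{split} is $G_r^{i-s_r}$, where
\begin{equation}\label{G}
G_r^j=H^j(M_r,\Or\otimes\Theta^{\otimes k})
\end{equation}
and $\Or$ is the orientation system of $M_r$. It remains to check that the
groups (\ref{G}) agree with the table. For $M_0=\{0\}$ this is clear.

\subsection{Strata of rank at most four}\label{strata}

Write $\mu\in M$ as a sum of evaluations at non-zero, pairwise non-proportional
vectors, and consider the corresponding points of $\RP^2$. Any three points, and
any four points not on one line, impose independent conditions on conics. So for
$r=1,2$ there are exactly $r$ points. For $r=3$ there are either three
non-collinear points, or at least three points, all on one line.

For $r=4$ the space $K(\mu)$ is a pencil. If its forms have no common factor,
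then there are exactly four points, no three of them collinear. Otherwise
$K(\mu)$ is spanned by two products $ll_1$, $ll_2$ of linear forms. In this case
at least three points lie on the line $l=0$, and exactly one lies outside it.

For $r=3,4$, let $\Lambda_r\subset M_r$ be the closed subset where the forms of
$K(\mu)$ have a common linear factor; put $\Lambda_1=\Lambda_2=\emptyset$. The
map $(x_1,\dots,x_r)\mapsto\sum\delta_{x_j}$ is proper. By the above, it
identifies $M_r\sm\Lambda_r$ with the quotient of the open set of $r$-tuples in
general position in $(\R^3)^r$ by the free action of the group of signed
permutations. The evaluations at $x_1,\dots,x_r$ form a basis of
$(W/K(\mu))^*$, and they do not depend on the signs of the $x_j$. We obtain the
following rule.

\begin{lemma}\label{signs}
For $1\le r\le4$, a loop in $M_r\sm\Lambda_r$ acts on $\Or$ by the determinant
of the corresponding signed permutation, and on $\Theta$ by the sign of the
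underlying permutation. \hfill$\Box$
\end{lemma}

\subsection{First and second summands}

The manifold $M_1=(\R^3\sm0)/\pm1$ is non-orientable and homotopy equivalent to
$\RP^2$, and $\Theta$ is trivial on it. This gives the row $r=1$.

By the polar decomposition, $M_2$ retracts to the space of orthonormal pairs
$(u,v)$ modulo signed permutations, that is, to $SO(3)/D_4$. The generator $a$
acts as $(u,v)\mapsto(v,-u)$; it preserves $\Or$ and reverses $\Theta$. The
generator $b$ acts as $(u,v)\mapsto(u,-v)$; it reverses $\Or$ and preserves
$\Theta$. So the character of the coefficient system in (\ref{G}) is non-trivial
and takes the value $(-1)^k$ on $a$. The rows $r=2$ follow from Lemma
\ref{forms}.

\subsection{Third and fourth summands}

Let $r=3$ or $4$.

\begin{lemma}
$M_r$ is a smooth manifold of dimension $3r$, and $\Lambda_r$ is a submanifold
of codimension $2$ in it.
\end{lemma}

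{\it Proof.} By (\ref{psd}), $M_r$ is the preimage of the manifold of
non-negative operators of rank $r$ under the linear map $\mu\mapsto A_\mu$. The
conormal space of this manifold at an operator with kernel $K$ is
$\mathrm{Sym}^2K$. So transversality means that the multiplication
$\mathrm{Sym}^2K\to V$ is injective. For $r=3$, in suitable coordinates $K$ has
the basis $xy,xz,yz$ or $xz,yz,z^2$. For $r=4$ it has a basis of two
non-proportional forms. These bases are algebraically independent, so
transversality holds. The codimension of $M_r$ in $V^*$ is therefore $6$ for
$r=3$ and $3$ for $r=4$.

The smooth map $\mu\mapsto K(\mu)$ fibers $\Lambda_r$ over one $GL(3,\R)$-orbit
in the Grassmannian. For $r=3$ this orbit is the space of lines in $\RP^2$, and
the fiber is the open convex $5$-dimensional cone of functionals on binary
quartics that are positive on non-zero squares. For $r=4$ the orbit is the space
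of pairs (a line, a point outside it), and the fiber is the product of the same
cone with an open ray. Thus $\Lambda_r$ is a submanifold of dimension $7$,
respectively $10$. \hfill$\Box$
\medskip

The relation of generic triples and quadruples of points to cubes was used in
\cite{Vord}. The next proposition extends it across the degenerate
configurations.

\begin{proposition}
Both $M_3$ and $M_4$ are homotopy equivalent to $Y$. The system $\Theta$ is
non-trivial on $C\subset Y$, and $\Or\simeq\Theta^{\otimes(r+1)}$.
\end{proposition}

{\it Proof.} Let $v_1,v_2,v_3$ be unit vectors with zero sum in the plane $z=0$,
let $e=(0,0,1)$ and $c=3/\sqrt8$. Consider the path
$$\mu_s=\sum_{j=1}^3\delta_{v_j+se}+(r-3)\,\delta_{ce},\qquad 0\le s\le s^*,$$
where $s^*=1/\sqrt2$ for $r=3$ and $s^*=1/\sqrt8$ for $r=4$. We have
$\mu_0\in\Lambda_r$, and $\mu_s\in M_r\sm\Lambda_r$ for $s>0$.

All $\mu_s$ are invariant under the group $D_3$ generated by the rotation by
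$2\pi/3$ about $e$ and by the half-turn $\iota$ about the axis orthogonal to $e$
and $v_1$. The restriction of a quartic to the unit circle of the plane $z=0$
contains only harmonics of orders $0,2,4$, so $\mu_0$ is $O(2)$-invariant. At
$s=s^*$ our $r$ vectors have equal lengths. They are directed along the three
axes ($r=3$) or the four main diagonals ($r=4$) of a cube, so the stabilizer of
$\mu_{s^*}$ is $S_4$. Hence the formula $(R,s)\mapsto R\mu_s$, $R\in SO(3)$,
defines a map $\psi:Y\to M_r$. We check three properties of it.

(a) {\em The restriction $\RP^2\to\Lambda_r$ is a homotopy equivalence.} It is a
section of the projection of $\Lambda_r$ to the space of lines, and this
projection is a fiber bundle with contractible fibers.

(b) {\em The restriction $Y\sm\RP^2\to M_r\sm\Lambda_r$ is a homotopy
equivalence.} The source retracts to $C$. The target is $GL^+(3,\R)/S_4$ for
$r=3$. For $r=4$ it is a bundle with fiber $\R_+^4$ over $SL(3,\R)/S_4$, since
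$SL(3,\R)=PGL(3,\R)$ acts simply transitively on ordered generic quadruples in
$\RP^2$. In both cases the assertion follows from the polar decomposition.

(c) {\em The velocities at $s=0$ of the paths $R\mu_s$ identify $T$ with the
normal circle bundle of $\Lambda_r$, restricted to $\psi(\RP^2)$.} The velocity
of $\mu_s$ is the functional $p\mapsto\sum_j(\partial p/\partial z)(v_j)$. It
extracts a third harmonic of the cubic $\partial p/\partial z$ on the unit
circle. So its $O(2)$-orbit is a circle $O(2)/D_3$ in a plane on which $SO(2)$
acts with weight $3$. The tangent space of $\Lambda_r$ at $\mu_0$ has only the
weights $0,2,4$ along the fiber and the weight $1$ along the base. Therefore our
plane is complementary to it in the tangent space of $M_r$.

Cover $M_r$ by $M_r\sm\Lambda_r$ and a tubular neighborhood of $\Lambda_r$.
Cover $Y$ by the sets $\{s>0\}$ and $\{s<\varepsilon\}$ with small
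$\varepsilon$. By (a)--(c), $\psi$ induces homotopy equivalences of the
corresponding sets and of their intersections. Hence $\psi$ is a homotopy
equivalence.

Since $\Lambda_r$ has codimension $2$, the group $\pi_1(C)$ maps onto
$\pi_1(M_r)$. A character $\pi_1(C)\to\{\pm1\}$ is determined by its value on
$\iota$. This half-turn transposes two of our $r$ vectors and changes the signs
of all of them. By Lemma \ref{signs} it acts on $\Theta$ by $-1$ and on $\Or$ by
$(-1)^{r+1}$. \hfill$\Box$
\medskip

So the coefficient system in (\ref{G}) is constant if and only if $k+r$ is odd,
and Lemma \ref{Y} gives the rows $r=3$ and $r=4$.

\subsection{Fifth and sixth summands}

If $\mu\in M_5$, then $K(\mu)=\R g$. The form $g$ is indefinite, because the
zeros of a non-zero semidefinite form lie on one line of $\RP^2$. Conversely,
the zero set of an indefinite form is a non-empty smooth conic or a pair of
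lines, and it contains five points that determine the form up to a factor.

Let $\Omega\subset\RP^5$ be the open set of indefinite forms. By (\ref{psd}),
$M_5$ is an open subset, with non-empty convex fibers, of the vector bundle over
$\Omega$ with $9$-dimensional fibers $(V/gW)^*$. So it is a $14$-manifold
homotopy equivalent to $\Omega$. It is orientable, since $\RP^5$ is orientable
and the spaces $gW$ form the sum of six copies of the tautological line bundle.

If $g_0\ne0$ has zero trace, then $g_0+tq$ is indefinite for $t$ in an open
interval containing $0$, and for no other $t$. Hence $\Omega$ retracts to the
space $\RP^4$ of traceless forms. On it $\Theta$ is the orientation system of
the tautological bundle. The cohomology groups of $\RP^4$ with constant and
twisted coefficients are the rows $r=5$.

Finally, by (\ref{psd}) the set $M_6$ is open and convex in $V^*$. This gives
the row $r=6$, and proves Theorem \ref{main} for $k\ge5$. \hfill$\Box$

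\section{Retraction to the space of maps of spheres}

\subsection{Separation of maxima from minima}

For $f\in X_k$ put $p=|f|^2$. Let $\mathrm{Max}$ and $\mathrm{Min}$ be the
subsets of $S^{n-1}$ on which $p$ attains its greatest and least values. The
image of the differential of the map $f\mapsto|f|^2$ is the subspace
$I(f)=f_1W+\dots+f_kW\subset V$. It contains the derivative of $p$ along any
linear vector field in $\R^n$.

\begin{lemma}\label{defin}
If $(n,d)=(3,2)$ and $f\in X_k$, then $I(f)\supset bW$ for some positive
definite quadratic form $b$.
\end{lemma}

{\it Proof.} We can assume that the span $U$ of $f_1,\dots,f_k$ contains no
definite form. Two quadratic forms in $\R^3$ without common non-trivial zeros
have a definite linear combination \cite{Ca}, so $\dim U\ge3$.

If the forms of $U$ have no common non-trivial complex zeros, then three generic
elements of $U$ form a regular sequence. The quotient ring by this sequence has
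Hilbert series $(1+t)^3$, hence $I(f)=V$.

Otherwise there is a pair of conjugate non-real common zeros. It spans a real
line, say $z=0$. The restrictions of the forms of $U$ to the plane $z=0$ are
proportional to one positive definite binary form, and they do not all vanish.
Take $g\in U$ with positive definite restriction; then $b=g+tz^2$ is positive
definite for large $t$. In particular $z^2\notin U$, so $U$ has a basis
$g,zl_1,zl_2$ with linear $l_1,l_2$. As $f\in X_k$, the form $g$ does not vanish
at the real point $l_1=l_2=0$. Therefore the ideal $(l_1,l_2,g)$ contains all
cubics, and $I(f)$ contains all quartics divisible by $z$. Thus $I(f)\supset
bW$. \hfill$\Box$

\begin{lemma}\label{sep}
In the cases {\rm(\ref{hilb})}, if $f\in X_k$ and $p$ is not constant on
$S^{n-1}$, then some $h\in I(f)$ is negative on $\mathrm{Max}$ and positive on
$\mathrm{Min}$.
\end{lemma}

{\it Proof.} Choose $c$ with $\min p<c<\max p$. If $d=1$, then $I(f)=V$, and we
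take $h=cq-p$.

Let $(n,d)=(3,2)$. Write the form of Lemma \ref{defin} as $b(x)=Bx\cdot x$, and
put
$$h=c\,b\,q-\tfrac14\,Bx\cdot\operatorname{grad}p\ \in I(f).$$
At a critical point $x$ of $p|_{S^2}$ we have $\operatorname{grad}p=4p(x)x$, and
so $h(x)=b(x)(c-p(x))$. This has the required signs.

Let $n=2$, and let $g$ be the greatest common divisor of the $f_i$. It has no
zeros on $S^1$, so its degree $m$ is even. The space $I(f)$ consists of all
multiples of $g$ in $V$. This is obvious if $m=d$. Otherwise two generic linear
combinations of the $f_i/g$ are coprime, and hence generate all forms of degree
at least $2(d-m)-1$.

The angular derivative of $p$ is a non-zero element of $I(f)$. Hence
$\mathrm{Max}\cup\mathrm{Min}$ defines at most $2d-m$ points of $\RP^1$. These
points divide $\RP^1$ into arcs, an even number of which join a maximum to a
minimum. Choose an interior point in each arc of this kind, and multiply the
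linear forms vanishing at the chosen points. Multiplying the result by $\pm g$
and by a suitable power of $q$, we get $h$. \hfill$\Box$

\subsection{Proof of Theorem \ref{retr}}

Suppose that (\ref{hilb}) holds. The space $X_k$ retracts radially to its
intersection $X'$ with the unit sphere of $W^k$, and $Q_k\subset X'$. The
function
$$\varphi(f)=\max_{S^{n-1}}p\Big/\min_{S^{n-1}}p$$
is continuous and semialgebraic on $X'$, and $\varphi^{-1}(1)=Q_k$. It is
proper, because $\max p\ge1$ on $X'$, while $\min p\to0$ as $f$ approaches
$\Sigma$.

The right derivative of $\log\varphi$ along a vector $g\in W^k$ is
\begin{equation}\label{der}
\max_{\mathrm{Max}}\,(h/p)-\min_{\mathrm{Min}}\,(h/p),\qquad\mbox{where }
h=2\sum f_ig_i .
\end{equation}
This expression is convex in $g$ and upper semicontinuous in $(f,g)$. It does
not change if we add a multiple of $f$ to $g$. So by Lemma \ref{sep}, at each
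point of $X'\sm Q_k$ it is negative for some $g$ tangent to $X'$. A partition of
unity gives a smooth vector field on $X'\sm Q_k$ for which (\ref{der}) is
everywhere negative, and hence bounded away from zero on compact sets.

For any $\varepsilon>0$, the flow of this field defines a deformation retraction
of $X'$ to $\{\varphi\le1+\varepsilon\}$. A continuous semialgebraic function on
a compact semialgebraic set is piecewise linear in some triangulation, see
\cite{Co}. Hence for small $\varepsilon$ this sublevel set retracts by
deformation to $\varphi^{-1}(1)=Q_k$. The first assertion is proved.

Now suppose that (\ref{hilb}) fails and $k\ge N$. Let $\mathcal P\subset V$ be
the open convex cone of positive forms, and $D=\dim V$. The map
$\pi:X_k\to\mathcal P$, $\pi(f)=|f|^2$, is proper. It is not onto, by Hilbert's
theorem and because the cone of sums of squares is closed.

The sum of squares of an orthonormal basis of $W$ is $O(n)$-invariant, and so
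equals $Nq^d$. Scaling this basis and adding $k-N$ zero forms, we get a point
$f^0\in Q_k=\pi^{-1}(q^d)$ with $I(f^0)=V$. It is a regular point of $\pi$.

Let $u$ be a generator of $H^D(\mathcal P,\mathcal P\sm\{q^d\})$. The class
$$\pi^*u\in H^D(X_k,X_k\sm Q_k)\simeq H_{Nk-D}(Q_k)$$
is non-zero, since it takes the value $\pm1$ on a small disc transversal to
$Q_k$ at $f^0$. Its image in $H^D_c(X_k)\simeq H_{Nk-D}(X_k)$ is the pull-back
of a generator of $H^D_c(\mathcal P)$. This generator can be supported outside
the closed set $\pi(X_k)$, so the image is zero. \hfill$\Box$

\subsection{Quadratic maps of the two-dimensional sphere}

We return to $(n,d)=(3,2)$. Quadratic maps to spheres and quadrics are a
classical subject, see \cite{Wo}, \cite{Ko}; we prove the elementary normal form
that we need.

\begin{lemma}\label{normal}
A quadratic map $f:\R^3\to\R^k$ belongs to $Q_k$ if and only if in some
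orthonormal coordinates
$$f=\sum_iu_ix_i^2+\sum_{i<j}w_{ij}x_ix_j,$$
where $u_1,u_2,u_3\in\R^k$ are unit vectors, the vectors $w_{ij}$ are orthogonal
to one another and to $u_1,u_2,u_3$, and $|w_{ij}|=|u_i-u_j|$.
\end{lemma}

{\it Proof.} For such a map the identity $|f|^2=q^2$ is immediate. Conversely,
let $f\in Q_k$, and write $\circ$ for the product in $\mathrm{Sym}^2W$. The
tensor $\sum f_i\circ f_i-q\circ q$ lies in the kernel of the multiplication
$\mathrm{Sym}^2W\to V$. This kernel has dimension $21-15=6$, and is spanned by
the six $2\times2$ minors of the symmetric matrix $(x_ix_j)$, formed with the
product $\circ$. As a representation of $SO(3)$ it is therefore the space of
symmetric $3\times3$ matrices, and the principal minors correspond to the
diagonal entries. So after a rotation
$$\sum f_i\circ f_i=q\circ q-\sum_{i<j}c_{ij}\,(x_i^2\circ x_j^2-x_ix_j\circ
x_ix_j).$$
The coefficients of the left-hand side are given by the scalar products of the
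vectors $u_i$, $w_{ij}$. Comparing them, we get the stated orthogonality, and
also $|u_i|^2=1$, $2u_i\cdot u_j=2-c_{ij}$, $|w_{ij}|^2=c_{ij}$. \hfill$\Box$

\subsection{Proof of Theorem \ref{main} for $k\le4$}

By Theorem \ref{retr} it is enough to describe $Q_k$. If the unit vectors
$u_1,u_2,u_3$ are distinct, then together with the $w_{ij}$ they span at least
five dimensions. So for $k\le4$ we can assume that $u_1=u_2$.

For $e\in S^2$ put $F_e(x)=2(x\cdot e)x-q(x)e$. For $e=(0,0,1)$ this is the map
$(2x_1x_3,\,2x_2x_3,\,x_3^2-x_1^2-x_2^2)$. Passing from $u_1,u_3$ to the
orthogonal vectors $(u_3\pm u_1)/2$, we find that $Q_k$ consists of the maps
\begin{equation}\label{small}
f=\cos\theta\cdot q\,a+\sin\theta\cdot BF_e,\qquad0\le\theta\le\pi/2 .
\end{equation}
Here $B:\R^3\to\R^k$ is a linear isometric embedding, and $a$ is a unit vector
orthogonal to its image. For $\theta=0$ the pair $(B,e)$ is absent, and for
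$\theta=\pi/2$ the vector $a$ is absent.

These parameters are unique up to the change $(B,e)\mapsto(-B,-e)$. Indeed,
$a\cos\theta$ is the point of the affine hull of $f(S^2)$ nearest to the origin.
For $\theta>0$ the circle orthogonal to $e$ is the only infinite fiber of
$f|_{S^2}$, which determines $\pm e$. Then $B$ is determined because $F_e$ maps
$S^2$ onto $S^2$.

For $k\le2$ only $\theta=0$ is possible, and $Q_k=S^{k-1}$. For $k=3$ we have
$\theta=0$ or $\pi/2$, and
$$Q_3=S^2\sqcup\bigl((O(3)\times S^2)/\pm1\bigr)=S^2\sqcup(SO(3)\times S^2).$$

For $k=4$, identify $\R^4$ with the quaternions and $\R^3$ with the imaginary
quaternions. The group $S^3$ acts on $Q_4$ by left multiplication. Evaluation at
a point of $S^2$ is an equivariant map $Q_4\to S^3$, so $Q_4$ is homeomorphic to
$S^3\times(Q_4/S^3)$. Every map (\ref{small}) can be written as
$$a\,(\cos\theta\cdot q+\sin\theta\cdot RF_e),\qquad a\in S^3,\ R\in SO(3).$$
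Hence $Q_4/S^3$ is a quotient of the product of $SO(3)$ and the $3$-dimensional
ball of vectors $\theta e$. Over the center of the ball the factor $SO(3)$
collapses to a point. Over the boundary there are two choices of $a$, and they
give the identification $(R,e)\sim(R,-e)$. By the uniqueness above there are no
other identifications. Therefore
$$Q_4/S^3=(SO(3)\times\RP^3)/(SO(3)\times\{\mathrm{point}\}).$$
Since $SO(3)$ is homeomorphic to $\RP^3$, Theorem \ref{main} is proved.
\hfill$\Box$

\section{Concluding remarks}

{\bf 1. The order complex.} Let $(n,d)=(3,2)$. For $i=1,\dots,5$, consider the
subspaces of codimension $i$ in $W$ that consist of all forms vanishing on some
subset of $\RP^2$, and let $J_i$ be the closure of their set in the
Grassmannian. Let $\Psi\subset J_1*\dots*J_5$ be the order complex of these
subspaces. It is proved in \cite{Vord} that $\Psi$ has the rational homology of
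$S^{13}$, and the integer homology is left there as a problem. The moment cone
solves it.

\begin{proposition}
$\Psi$ is homotopy equivalent to $S^{13}$.
\end{proposition}

{\it Proof.} By (\ref{psd}), the set $S=\{\mu\in M:\mu(q^2)=1,\ K(\mu)\ne0\}$ is
the boundary of a $14$-dimensional convex body. Consider the pairs
$(\xi,\mu)\in\Psi\times S$ such that $K(\mu)$ contains all subspaces entering
$\xi$ with non-zero weights. They form a compact semialgebraic set. Its fiber
over $\mu$ is a cone with vertex $K(\mu)$. Its fiber over $\xi$ is convex, and
is non-empty because the forms of any subspace from $J_i$ have a common zero. By
Smale's Vietoris theorem \cite{Sm}, a surjective map of compact polyhedra whose
fibers are contractible and locally contractible is a homotopy equivalence. This
applies to both projections. \hfill$\Box$
\medskip

{\bf 2. Sums of squares.} The construction of the retraction in Theorem
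\ref{retr} does not use Hilbert's theorem. The second half of the proof shows
that for $k\ge N$ such a retraction forces $\pi$ to be onto. Together they give
a topological proof that every positive ternary quartic is a sum of squares.
\medskip

{\bf 3. A problem.} Outside the cases (\ref{hilb}), Theorem \ref{split} reduces
the calculation of $H^*(X_k,\Z)$ for all $k\ge N$ to finitely many homology
groups of the spaces $M_r$, but we have not evaluated these groups. The first
open cases are $(n,d)=(3,3)$ and $(4,2)$. Formula (\ref{psd}) fails there, and
$M_N$ contains a part of the boundary of $M$. The dual phenomenon, the topology
of the set of non-negative forms that are not sums of squares, has recently been
studied by M.~Illmer and T.~Netzer \cite{IN}, who also work with cones spanned
by evaluations.

\end{document}
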